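\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}

\title[Ordinary $RO((\Z/2)^n)$-graded cohomology]{On the $RO(G)$-graded
coefficients of $H\Z/2$ for $G=(\Z/2)^n$: short proofs and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $G=(\Z/2)^n$, we give short proofs of the theorems of Holler and Kriz on
the geometric fixed points of $H\Z/2$ and on its suspensions by actual
representations. Their collapse theorem for virtual representations is proved
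in three cases, and shown to be false for large $n$.
\end{abstract}

\maketitle

\section{Introduction}

Ordinary equivariant cohomology with coefficients in a Mackey functor has been
known to be $RO(G)$-graded since the work of Lewis, May and McClure
\cite{lmm}. Its coefficients outside the integer dimensions are hard to
compute. The first calculation for elementary abelian groups of arbitrary rank
is due to Holler and Kriz \cite{hk}, who treated $G=(\Z/2)^n$ and the constant
Mackey functor $\Z/2$. It consists of three theorems, which we cite by their
numbers in the arXiv version. Theorem~2 of \cite{hk} presents the geometric
fixed point ring by generators and relations. Theorem~5 embeds the
coefficients of every suspension by an actual representation into that ring,
and gives their Poincar\'e series. Theorem~7 asserts that an isotropy
separation spectral sequence collapses to $E^2$ for every virtual
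representation, so that one explicit chain complex computes all the
coefficients.

\vspace{3mm}

The geometric fixed points have been revisited several times. The original
proof analyzes the spectral sequence of a cube of dimension $2^n-1$, and then
decides between two candidate relations by a calculation in rank $3$. In
\cite{hk2}, written for odd primes, Holler and Kriz keep the cube, but compare
it with Borel cohomology and quote the algebra of S.~Kriz \cite{sk2}. A method
applying to general finite groups was given by S.~Kriz \cite{sk1}. The most
elementary treatment we know is that of Hausmann and Schwede \cite{hs}. They
obtain the geometric fixed points by localizing a presentation of the whole
representation-graded ring. The relations come from the Bockstein, and their
completeness from an induction on ideals indexed by minimally dependent sets
of characters.

\vspace{3mm}

Our first purpose is to prove Theorems~2 and~5 of \cite{hk}, in full, from one
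exact sequence. We map that sequence to the Gysin sequence of $BG$, and the
five lemma embeds all the groups in a polynomial ring. The relations then
become the identity $\alpha+\beta+\gamma=0$, and their completeness becomes
uniqueness of partial fractions. No spectral sequence, cohomology operation,
$q$-binomial identity or quoted presentation of a ring is used. The short
exact sequence and the generators are those of \cite[Proposition~2.1]{hs}, and
the idea of using Borel cohomology is taken from \cite{hk2}. What shortens the
proof is to make that comparison inside the induction, one character at a
time. On the algebraic side, this is the deletion and restriction sequence for
spans of products of linear forms \cite{ap,berget}. The monomial basis we use
is the one in \cite{hk}, a case of the broken circuit bases of \cite{terao,ps}.

\vspace{3mm}

For Theorem~7 of \cite{hk}, we do not give a proof in the stated generality,
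because {\em the statement is false when $n$ is large}. We give a short proof
for actual representations, for their negatives, and for all virtual
representations when $n\leq 2$. These cases cover Lemma~10 and the rank two
calculation of \cite{hk}. We then construct a counterexample from a
triangulation of the $3$-torus modulo $\pm1$. The localizations used there are
related to the open covers of Balmer and Gallauer \cite{bg}. The search for
such an example was suggested by the non-split extensions of Griess
\cite{griess} and by Hower's non-maximal toric variety \cite{hower}, although
neither result is used. We have no replacement for the collapse theorem in
general, and we do not know the least $n$ for which it fails.

\vspace{3mm}

Section~\ref{s2} fixes notation. The geometric fixed points are computed in
Section~\ref{s3}, and the suspensions by actual representations in
Section~\ref{s4}. These two sections do not depend on the rest of the paper.
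Section~\ref{s5} treats the cases where the spectral sequence collapses, and
Section~\ref{s6} contains the counterexample.

\section{Conventions and notation}\label{s2}

The group $G=(\Z/2)^n$ is written additively, and all homology and cohomology
is taken mod $2$. A character $\alpha\in G^*=Hom(G,\Z/2)$ also stands for the
associated one-dimensional real representation. To keep the two additions
apart, we write $\oplus$ and $\ominus$ in $RO(G)$. For a subgroup $K$, the
characters vanishing on $K$ form a subgroup $K^\perp\subseteq G^*$.

Let $\HH$ be the Eilenberg--Mac Lane $G$-spectrum of the constant Mackey
functor $\Z/2$. For a $G$-CW complex $Z$, the groups $\pi_*^G(Z_+\wedge\HH)$
are the homology of the $G$-invariant cellular chains, and
$\pi^G_{-*}F(Z_+,\HH)=H^*(Z/G)$. For $V\in RO(G)$ and $K\subseteq G$, put
$$M_K(V)=\pi_*^K\Sigma^V\HH.$$
Since $1$ is the only unit of $\pi_0^G\HH$, the $RO(G)$-graded ring
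$\pi_\star^G\HH$ is commutative, and isomorphic representations can be
identified without ambiguity.

The inclusion $S^0\to S^\alpha$ defines a class $a_\alpha\in M_G(\alpha)$ of
degree $0$. For $\alpha\neq0$ with kernel $K$, the dual of the cofibration
$G/K_+\to S^0\to S^\alpha$ gives a long exact sequence
\begin{equation}\label{eles}
\cdots\to M_G(V)\xrightarrow{a_\alpha}M_G(V\oplus\alpha)
\xrightarrow{\res}M_K(V\oplus\alpha)\to\cdots.
\end{equation}
When $V=0$, the connecting map is the transfer, which is zero. Hence there is
a unique class $t_\alpha\in M_G(\alpha)$ of degree $1$ which is non-zero
non-equivariantly. For the trivial character, $a_0=0$ and $t_0$ is the
suspension class. Restriction takes $a_\alpha,t_\alpha$ to
$a_{\alpha|K},t_{\alpha|K}$ for every subgroup $K$.

The map $\HH\to F(EG_+,\HH)$ and the Thom isomorphism give homomorphisms
$$\theta:\pi_j^G\Sigma^V\HH\to H^{\dim V-j}(G),\qquad H^*(G)=\Sym(G^*).$$
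They are multiplicative and commute with restriction, and
$$\theta(t_\alpha)=1,\qquad \theta(a_\alpha)=w_1(\alpha)=\alpha.$$

For a family $\cF$ of subgroups, $E\cF$ is the universal space and
$\widetilde{E\cF}$ is the cofiber of $E\cF_+\to S^0$ (see \cite{lms}). If
$\cF[A]$ is the family of subgroups not containing $A$, then
$\widetilde{E\cF[A]}=\bigwedge_{\alpha|A\neq0}S^{\infty\alpha}$. Thus the
geometric fixed point ring is
\begin{equation}\label{ephi}
\Phi_*^G\HH=\pi^G_*(\widetilde{E\cF[G]}\wedge\HH)
=\operatorname{colim}_V M_G(V),
\end{equation}
where $V$ runs over the actual representations with $V^G=0$ and the maps are
multiplications by the $a_\alpha$. For $\alpha\neq0$, we put
$x_\alpha=t_\alpha/a_\alpha\in\Phi_1^G\HH$.

\section{The geometric fixed points}\label{s3}

The following is Theorem~2 and Corollary~4 of \cite{hk}.

\begin{theorem}\label{t1}
The classes $x_\alpha$ give an isomorphism
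$$\Z/2[x_\alpha\mid\alpha\in G^*\smallsetminus\{0\}]/
(x_\alpha x_\beta+x_\alpha x_\gamma+x_\beta x_\gamma\mid
\alpha+\beta+\gamma=0)\;\cong\;\Phi_*^G\HH.$$
The Poincar\'e series of this ring is
$$p_n=\frac{1}{(1-x)^n}\prod_{i=1}^n\bigl(1+(2^{i-1}-1)x\bigr).$$
\end{theorem}

All the topology is contained in the next statement.

\begin{proposition}\label{p1}
Let $V=\alpha_1\oplus\dots\oplus\alpha_m$, where trivial and repeated
characters are allowed. Then $\theta$ is injective on $M_G(V)$, and $M_G(V)$
is spanned by the products $c_1\cdots c_m$ with
$c_i\in\{a_{\alpha_i},t_{\alpha_i}\}$. For $\alpha\neq0$ with kernel $K$, the
sequence \eqref{eles} is short exact.
\end{proposition}

\begin{proof}
We use induction on $m$, for all groups $G$ at once. The first two claims are
clear for $m=0$. Assume them for $V$. They follow for $V\oplus\alpha$ when
$\alpha$ is trivial, by suspension. If $\alpha\neq0$, it is trivial on $K$, so
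both claims hold for $M_K(V\oplus\alpha)$. The products spanning that group
are restrictions of products in $M_G(V\oplus\alpha)$. Hence $\res$ is onto,
and we have a commutative diagram with exact rows
$$\begin{array}{ccccccccc}
0&\to&M_G(V)&\xrightarrow{a_\alpha}&M_G(V\oplus\alpha)&\xrightarrow{\res}&
M_K(V\oplus\alpha)&\to&0\\[1ex]
&&\downarrow{\scriptstyle\theta}&&\downarrow{\scriptstyle\theta}&&
\downarrow{\scriptstyle\theta}\\[1ex]
0&\to&\Sym(G^*)&\xrightarrow{\ \alpha\ }&\Sym(G^*)&\longrightarrow&
\Sym(K^*)&\to&0.
\end{array}$$
The top row shows that the products span $M_G(V\oplus\alpha)$. The outer
vertical maps are injective, and hence so is the middle one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By \eqref{ephi} and Proposition~\ref{p1}, the ring $\Phi_*^G\HH$ is generated
by the $x_\alpha$, and $\theta$ embeds it in the fraction field of
$\Sym(G^*)$, with $x_\alpha\mapsto1/\alpha$. The relations hold there, since
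$$\frac1{\alpha\beta}+\frac1{\alpha\gamma}+\frac1{\beta\gamma}
=\frac{\alpha+\beta+\gamma}{\alpha\beta\gamma}.$$
So the ring $R$ on the left hand side of the theorem maps onto $\Phi_*^G\HH$.

Choose a basis $y_1,\dots,y_n$ of $G^*$. The {\em level} of $\alpha\neq0$ is
the largest $i$ such that $y_i$ occurs in $\alpha$. If $\alpha\neq\beta$ have
the same level, then $\alpha+\beta$ has lower level, and in $R$,
$$x_\alpha x_\beta=x_{\alpha+\beta}x_\alpha+x_{\alpha+\beta}x_\beta.$$
This substitution lowers the sum of the levels of the factors of a monomial.
Therefore $R$ is spanned by the monomials which involve at most one variable
of each level, raised to any power.

The images of these monomials are linearly independent. Indeed, by uniqueness
of partial fractions in $y_n$, the function $1$ and the functions
$\alpha^{-j}$, with $\alpha$ of level $n$ and $j\geq1$, are linearly
independent over the field $\mathbb{F}_2(y_1,\dots,y_{n-1})$, and induction on
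$n$ applies. Thus $R\cong\Phi_*^G\HH$, and the monomials form a basis. There
are $2^{i-1}$ characters of level $i$, so the Poincar\'e series is
$\prod_i\bigl(1+2^{i-1}x/(1-x)\bigr)=p_n$.
\end{proof}

\section{The coefficients of suspensions by actual representations}\label{s4}

Next comes Theorem~5 of \cite{hk}. The sum there is indexed by the subgroups
$A^\perp\subseteq G^*$, and is the same as ours term by term.

\begin{theorem}\label{t2}
Let $V$ be an actual representation with $V^G=0$.

1. The Poincar\'e series of $M_G(V)$ is
\begin{equation}\label{eser}
\sum_{A\subseteq G}p_{\rk A}\cdot
\left(\frac{-x}{1-x}\right)^{n-\rk A}x^{\dim V^A}.
\end{equation}

2. The canonical map $M_G(V)\to\Phi_*^G\HH$ is injective.
\end{theorem}

\begin{proof}
By Proposition~\ref{p1}, all the maps in the colimit \eqref{ephi} are
injective. This proves 2.

For 1., we use induction on $n$, the case $n=0$ being clear. A trivial summand
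multiplies both series by $x$, so the induction hypothesis applies to all
actual representations of proper subgroups. Let $\alpha\neq0$ have kernel $K$.
By Proposition~\ref{p1}, the Poincar\'e series $\Psi_G(V)$ of $M_G(V)$
satisfies
$$\Psi_G(V\oplus\alpha)=\Psi_G(V)+x\Psi_K(V).$$
The sum \eqref{eser} satisfies the same recursion: adding $\alpha$ multiplies
the terms with $A\subseteq K$ by $x$ and leaves the others alone, and
$(x-1)\cdot\frac{-x}{1-x}=x$. Hence the difference of the two series does not
depend on $V$. Now let the multiplicities of all non-trivial characters tend
to infinity. Then $\Psi_G(V)$ tends to $p_n$ coefficientwise, by 2.\ and
Theorem~\ref{t1}. So does \eqref{eser}, because $\dim V^A\to\infty$ for
$A\neq G$. The difference is therefore $0$.
\end{proof}

\section{The spectral sequence for virtual representations}\label{s5}

Filter $S^0$ by the spaces $(E\cF_r)_+$, $0\leq r\leq n$, where $\cF_r$ is the
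family of subgroups of rank at most $r$. The $r$-th layer is the wedge of the
spaces
$$gr_A=E(G/A)_+\wedge\widetilde{E\cF[A]},\qquad\rk A=r.$$
For every $G$-spectrum $X$, we obtain a spectral sequence
\begin{equation}\label{ess}
E^1_r(X)=\bigoplus_{\rk A=r}\pi_*^G(gr_A\wedge X)\;\Longrightarrow\;\pi_*^GX,
\end{equation}
in which $d^s$ lowers $r$ by $s$ and the homotopy degree by $1$. For
$X=\Sigma^V\HH$, we write its terms as $E^s_r(G,V)$. This is the spectral
sequence of \cite[Section~5]{hk}, whose filtration degree is $r-n$. (There it
is obtained by smashing the filtrations $E(G/\Ker\alpha)_+\to S^0$ over all
$\alpha\neq0$ and regrading, which gives the same stages.) Theorem~7 of
\cite{hk} states that it collapses to $E^2$ for every $V\in RO(G)$. We can
prove the following part of that statement.

\begin{theorem}\label{t3}
1. If $V$ is an actual representation, then $E^2_r(G,V)=0$ for $r\neq n$.

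2. If $U$ is an actual representation, then $E^2_r(G,-U)=0$ for
$r\neq\rk\Ker U$.

3. If $n\leq2$, then \eqref{ess} collapses to $E^2$ for $\Sigma^V\HH$, for
every $V\in RO(G)$.
\end{theorem}

For a subgroup $A$ and a character $\alpha\neq0$, put
\begin{equation}\label{ec}
c^A_\alpha=a_\alpha\ \text{ if }\alpha|A\neq0,\qquad
c^A_\alpha=t_\alpha\ \text{ if }\alpha|A=0.
\end{equation}
This class acts invertibly on $gr_A\wedge\HH$. In the first case,
$S^{\infty\alpha}$ is a smash factor of $gr_A$. In the second, $t_\alpha$ is an
$A$-equivalence, and smashing with $E(G/A)_+$ makes it a $G$-equivalence.

\begin{lemma}\label{l1}
For $V\in RO(G)$ and $\alpha\neq0$ with kernel $K$, there is a long exact
sequence
$$\cdots\to E^2_r(K,V)\to E^2_r(G,V)\xrightarrow{a_\alpha}
E^2_r(G,V\oplus\alpha)\to E^2_{r-1}(K,V)\to\cdots.$$
\end{lemma}

\begin{proof}
It suffices to show that the cofibration $G/K_+\to S^0\to S^\alpha$ induces a
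short exact sequence of $E^1$-terms. In other words, the map
$$\pi_*^G(G/K_+\wedge gr_A\wedge\Sigma^V\HH)\to
\pi_*^G(gr_A\wedge\Sigma^V\HH)$$
should be injective. Using the classes \eqref{ec}, we may take $V=0$. The
source vanishes unless $A\subseteq K$. In that case, write $G=A\times C$. Then
$gr_A$ is equivalent to the smash product of the $C$-space $EC_+$ and the
$A$-space $\widetilde{E\cF[A]}$. By the K\"unneth formula for invariant
chains, our map is
$$H_*(C\cap K)\otimes\Phi^A_*\HH\to H_*(C)\otimes\Phi^A_*\HH.$$
It is injective because $C\cap K$ is a retract of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Trivial summands only shift the homotopy degree, so we disregard them.

1. By induction on $n$ and Lemma~\ref{l1}, every $a_\alpha$ is injective on
$E^2_r(G,V)$ for $r\leq n-2$ and $V$ actual. Inverting all the $a_\alpha$
kills $E^1_r$ for $r<n$. Hence $E^2_r(G,V)=0$ for $r\leq n-2$. The spectral
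sequence therefore collapses, and $E^2_{n-1}(G,V)$ is the kernel of
$M_G(V)\to\Phi_*^G\HH$, which is $0$ by Theorem~\ref{t2}.

2. We use induction on $\dim U$, for all $G$ at once, starting from 1. Write
$U=U'\oplus\alpha$, $K=\Ker\alpha$ and $r_0=\rk\Ker U$. By induction,
$E^2_r(K,-U)$ is concentrated in $r=r_0$, and $E^2_r(G,-U')$ in
$r=\rk\Ker U'$. If $\Ker U'\subseteq K$, these agree, and Lemma~\ref{l1}
finishes the proof. Otherwise, $E^2_r(G,-U)$ is concentrated in $r=r_0,r_0+1$,
so the spectral sequence collapses. Choosing
$\ell\in\Ker U'\smallsetminus K$, we see that
$S^U/G=(S^{U'}/K)\wedge(S^\alpha/\langle\ell\rangle)$ is contractible. Thus
$M_G(-U)=0$, and the whole $E^2$-term vanishes.

3. We may assume $n=2$, and it suffices to show that $E^2_0$ or $E^2_2$
vanishes. By Lemma~\ref{l1}, adding a character is surjective on $E^2_0$ and
injective on $E^2_2$. Let $\alpha,\beta,\gamma$ be the non-trivial characters.
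If two of them, say $\beta$ and $\gamma$, have non-negative coefficients in
$V$, then $V$ arises by adding characters to some $-m\alpha$, $m\geq0$. So
$E^2_0(G,V)=0$ by 2. Otherwise two of them, say $\alpha$ and $\beta$, have
negative coefficients, and by adding characters to $V$ we reach some
$m\gamma\ominus\alpha$, $m\geq0$. By 2., the groups $E^2_2(G,-\alpha)$ and
$E^2_1(\Ker\gamma,j\gamma\ominus\alpha)$ vanish for all $j$. Lemma~\ref{l1}
and induction on $m$ give $E^2_2(G,m\gamma\ominus\alpha)=0$, and hence
$E^2_2(G,V)=0$.
\end{proof}

\section{Example: a higher differential}\label{s6}

\begin{theorem}\label{t4}
For every sufficiently large $n$, there exists $V\in RO(G)$ such that the
spectral sequence \eqref{ess} for $\Sigma^V\HH$ does not collapse to $E^2$.
\end{theorem}

We first translate collapse into a statement about group cohomology. Let
$L\subseteq G$ be a subset containing $0$, and let $\cF$ be the family of all
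subgroups contained in $L$. For $I\subseteq\cF$, put $K_I=\bigcap_{K\in I}K$,
with $K_\emptyset=G$. Normalized bar cochains, with the \v{C}ech differential
given by inflation, form a double complex
$$C^{p,m}=\bigoplus_{I\subseteq\cF,\ |I|=p+1}C^m(G/K_I),\qquad p,m\geq0.$$
Its spectral sequence has the form
\begin{equation}\label{emv}
E_1^{p,m}=\bigoplus_{|I|=p+1}H^m(G/K_I)\;\Longrightarrow\;
H^{p+m}(\operatorname{Tot}C).
\end{equation}

\begin{lemma}\label{l2}
If \eqref{ess} collapses to $E^2$ for all the spectra $\Sigma^V\HH$, then
\eqref{emv} collapses to $E_2$ for every $L$.
\end{lemma}

\begin{proof}
{\em Step 1: a colimit of suspensions of $\HH$.}
The spectrum $\HH$ is a commutative $G$-ring spectrum \cite{ullman}, so its
coefficients have multiplicative norms \cite[Section~2.3]{hhr}. For
$0\neq\ell\in G$, the norm from $\langle\ell\rangle$ to $G$ of the class $t$
of the sign representation is a class
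$$\tau_\ell\in\pi_0^G\Sigma^{W_\ell}\HH,\qquad
W_\ell=\bigoplus_{\alpha(\ell)=1}\alpha\;\ominus
\bigoplus_{\beta(\ell)=0}\beta,$$
where the second sum includes the trivial character. Non-equivariantly,
$\tau_\ell$ is a product of generators, and so is non-zero. If $\ell\notin K$,
then $W_\ell|K=0$, and so $\tau_\ell$ restricts to $1\in\pi_0^K\HH$. Put
$$\tau=\prod_{\ell\in G\smallsetminus L}\tau_\ell,\qquad X=\HH[\tau^{-1}].$$
The map $\HH\to X$ is a $K$-equivalence for every $K\in\cF$. Since $X$ is a
sequential colimit of spectra $\Sigma^V\HH$, our hypothesis implies that
\eqref{ess} collapses to $E^2$ for $X$.

{\em Step 2: a cube of localizations.}
Using the bar models of the spaces $E(G/K_I)$, form the cube
$$X_I=F(E(G/K_I)_+,X),\qquad I\subseteq\cF.$$
Then $X_\emptyset=X$, while $X_I\simeq F(E(G/K_I)_+,\HH)$ for
$I\neq\emptyset$. Put $t_K=\prod_{0\neq\alpha\in K^\perp}t_\alpha$ and
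$t_I=\prod_{K\in I}t_K$. We claim that
\begin{equation}\label{eloc}
\HH[t_I^{-1}]\simeq X[t_I^{-1}]\simeq X_I\qquad\text{for }I\neq\emptyset.
\end{equation}
Both $t_I$ and $\tau$ restrict to units on $K_I$, so they act invertibly on
$X_I$. We thus get a map $\HH[t_I^{-1}]\to X_I$. Let $J\subseteq G$ be any
subgroup. By Proposition~\ref{p1}, $\theta$ identifies $\pi_*^J$ of the source
with the subring of $H^*(J)$ generated by the restrictions of the characters
in $\sum_{K\in I}K^\perp=K_I^\perp$. This subring is
$H^*(J/(J\cap K_I))$, which is also $\pi_*^J$ of the target. So the map is an
equivalence. In particular, $\tau$ is already invertible on $\HH[t_I^{-1}]$,
and \eqref{eloc} follows.

{\em Step 3: the cube is exact on each layer.}
Fix $A\subseteq G$. Let $\Lambda$ be obtained from $\pi_\star^G\HH$ by
inverting $\tau$ and the classes \eqref{ec}. We claim that the $t_K$,
$K\in\cF$, generate the unit ideal of $\Lambda$. Given a homomorphism from
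$\Lambda$ to a field, we must find $K\in\cF$ such that $t_K$ has non-zero
image. Let $T\subseteq G^*$ consist of $0$ and of the $\alpha\neq0$ for which
$t_\alpha$ has non-zero image. For non-zero characters with
$\alpha+\beta+\gamma=0$, injectivity of $\theta$ gives
$$a_\alpha t_\beta t_\gamma+t_\alpha a_\beta t_\gamma+
t_\alpha t_\beta a_\gamma=0.$$
If $\alpha,\beta\in T$ and $\gamma\notin T$, then both $t_\gamma$ and
$a_\gamma$ would map to $0$, although one of them is a unit. So $T=K^\perp$
for a subgroup $K$, and $t_K$ has non-zero image.

Suppose there is an $\ell\in K\smallsetminus L$. The element
$$\tau_\ell\cdot\prod_{\beta\neq0,\ \beta(\ell)=0}c^A_\beta\;\in\;
M_G\Bigl(\bigoplus_{\alpha(\ell)=1}\alpha\Bigr)$$
has degree at least $1$. By Proposition~\ref{p1}, it lies in the ideal
generated by the $t_\alpha$ with $\alpha(\ell)=1$. These all map to $0$, since
such $\alpha$ are not in $K^\perp$. But the element is a unit of $\Lambda$, a
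contradiction. Hence $K\in\cF$, and the claim is proved.

By \eqref{eloc}, the complex formed by the groups
$\pi_\star^G(gr_A\wedge X_I)$, $I\subseteq\cF$, is the augmented \v{C}ech
complex of the $\Lambda$-module $\pi_\star^G(gr_A\wedge X)$ with respect to
the $t_K$. It is therefore exact.

{\em Step 4: counting dimensions.}
By Step~3, the total fiber of the cube has zero $E^1$-term in \eqref{ess}.
Hence $X^G$ is the homotopy limit of the $X_I^G$, $I\neq\emptyset$. The orbit
space of $E(G/K_I)$ is $B(G/K_I)$, so
$$\pi^G_{-j}X\cong H^j(\operatorname{Tot}C).$$
Now consider the double complex $E^1_r(X_I)$, $I\neq\emptyset$. In the
\v{C}ech direction, its homology is $E^1_r(X)$, concentrated in $|I|=1$, by
Step~3. In the direction of $d^1$, its homology is
$\pi_*^GX_I=H^{-*}(G/K_I)$, concentrated in $r=n$. This follows from part 1 of
Theorem~\ref{t3}, because $\HH[t_I^{-1}]$ is a sequential colimit of integer
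shifts of suspensions of $\HH$ by actual representations. Consequently, the
part of $E^2_{n-p}(X)$ in homotopy degree $-p-m$ is isomorphic to the term
$E_2^{p,m}$ of \eqref{emv}. As \eqref{ess} collapses for $X$, we obtain
$$\sum_{p+m=j}\dim E_2^{p,m}=\dim\pi^G_{-j}X=\dim H^j(\operatorname{Tot}C).$$
These numbers are finite, so \eqref{emv} collapses to $E_2$.
\end{proof}

Next, we extract a consequence of collapse. We identify $H^2(K)$ with the
space of quadratic forms on $K$, and consider the simplicial set
$$Y=\bigcup_{K\in\cF}BK\subseteq BG.$$

\begin{lemma}\label{l3}
Let $b$ be a bilinear form on $G$, and let $q:L\to\Z/2$ satisfy
\begin{equation}\label{eq}
q(x+y)=q(x)+q(y)+b(x,y)\qquad\text{whenever }x,y,x+y\in L.
\end{equation}
If \eqref{emv} collapses to $E_2$, then some class in $H^2(Y)$ restricts to
$q|K$ on $BK$ for every $K\in\cF$.
\end{lemma}

\begin{proof}
For each $K\in\cF$, choose a complement, and put $Q_K(x+z)=q(x)+b(x,z)$ for
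$x$ in $K$ and $z$ in the complement. By \eqref{eq}, this is a quadratic form
on $G$, and
$$Q_K(g+x)=Q_K(g)+q(x)+b(x,g)\qquad\text{for }g\in G,\ x\in K.$$
So $Q_K+Q_{K'}$ is invariant under translation by $K\cap K'$, that is, it lies
in $H^2(G/(K\cap K'))$. These elements form a $d_1$-cycle in $E_1^{1,2}$.
Since $d_2$ of its class vanishes, there are $2$-cocycles $z_{KK'}$ on
$G/(K\cap K')$ representing $Q_K+Q_{K'}$, and $1$-cochains $z_{KK'K''}$ on
$G/(K\cap K'\cap K'')$, such that
$$\check\delta(z_{KK'})=\delta(z_{KK'K''}),\qquad
\check\delta(z_{KK'K''})=0.$$
Here $\check\delta$ is the \v{C}ech differential and $\delta$ is the bar
differential, which is zero on $0$-cochains. Inflate all these cochains to
$G$, and take one of the indices to be the zero subgroup. For distinct
non-zero $K,K',K''\in\cF$, we get
$$z_{0K}+z_{0K'}+\delta z_{0KK'}=z_{KK'},\qquad
z_{0KK'}+z_{0KK''}+z_{0K'K''}=z_{KK'K''}.$$
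The right hand sides vanish on $K\cap K'$ and on $K\cap K'\cap K''$,
respectively. Hence the restrictions $z_{0K}|K$ and $z_{0KK'}|(K\cap K')$ form
a total $2$-cocycle in the Mayer--Vietoris double complex of the cover of $Y$
by the $BK$, $0\neq K\in\cF$. Since $Q_0=0$, its class restricts to
$Q_K|K=q|K$ on $BK$.
\end{proof}

We now construct $G$ and $L$. Let $\Gamma$ be the group of transformations
$x\mapsto\pm x+v$ of $\R^3$, $v\in\Z^3$. Recording $v$ mod $2$ and the sign
gives a homomorphism $\Gamma\to G_0=(\Z/2)^4$. Let $\phi\in G_0^*$ be the sign
coordinate, and let $\ell_1,\dots,\ell_8$ be the elements with $\phi=1$. The
space $Z=\R^3/\Gamma$ is a $3$-manifold except at eight points
$o_1,\dots,o_8$, each of which has link $\R P^2$. We number them so that the
point reflections fixing the preimages of $o_i$ map to $\ell_i$.

Take a PL triangulation of $Z$ with the $o_i$ among the vertices, and
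subdivide it barycentrically twice. Then $Z$ is a flag complex: vertices which
are pairwise joined by edges span a simplex. The closed stars $Z_i$ of the
$o_i$ are disjoint, and they and the links $P_i\cong\R P^2$ are full
subcomplexes. Let $Z_0$ consist of the simplices containing no $o_i$. Then
$Z_0\cap Z_i=P_i$, and the sum of the $3$-simplices of $Z_0$ has boundary
$[P_1]+\dots+[P_8]$.

The covering of $Z_0$ by its preimage in $\R^3$ defines a class in
$H^1(Z_0;G_0)$, whose monodromy on $P_i$ is $\ell_i$. Represent it by a
simplicial cocycle $(\gamma_{uv})$ with values in $\{0,\ell_i\}$ on each
$P_i$. Put $w_{uv}=\phi(\gamma_{uv})$ if $uv$ is an edge of $Z_0$, and
$w_{uv}=0$ for all other pairs of vertices of $Z$. Then $w|P_i$ represents the
generator of $H^1(\R P^2)$.

Let $\cV$ be the vertex set of $Z$, and let
$$G=G_0\oplus\Z/2\{g_v\mid v\in\cV\}.$$
For $x\in G$, let $x_v$ be the coefficient of $g_v$, and call
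$\{v\mid x_v\neq0\}$ the {\em support} of $x$. Extend $\phi$ by $\phi(g_v)=0$.
For simplices $s$, including the empty one, define subgroups
$$\begin{array}{ll}
D^0_s=\langle\, g_u+g_v+\gamma_{uv}\mid u\neq v\in s\,\rangle
&\text{for }s\text{ in }Z_0,\\[1ex]
D^i_s=\langle\,\ell_i,\ g_u+g_v\mid u,v\in s\,\rangle
&\text{for }s\text{ in }Z_i,\ 1\leq i\leq8.
\end{array}$$
Let $L$ be the union of all of them. Since $\gamma$ is a cocycle, taking
supports identifies $D^0_s$ with the group of even subsets of $s$. In all
cases $0\leq i\leq8$, an element of $D^i_s$ has even support $s'\subseteq s$
and lies in $D^i_{s'}$. For $s$ in $P_i$, we have
$D^i_s=D^0_s\oplus\langle\ell_i\rangle$.

\begin{lemma}\label{l4}
For this $L$, there exist $b$ and $q$ satisfying \eqref{eq}, with
$q(\ell_1)=1$ and $q(\ell_i)=0$ for $2\leq i\leq8$.
\end{lemma}

\begin{proof}
We first show that three elements of $L$ with sum $0$ lie in a single $D^i_s$.
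It is enough to find two of them in such a subgroup. Let $s$ be the union of
their supports. Each vertex of $s$ lies in exactly two of the supports, so any
two vertices lie in a common one. As $Z$ is flag, $s$ is a simplex. If
$o_i\in s$, then the two elements whose supports contain $o_i$ lie in $D^i_s$.
Otherwise $s$ is in $Z_0$, and each of the three elements is the sum of an
element of $D^0_s$ and an element $f\in\{0,\ell_1,\dots,\ell_8\}$, where
$f=\ell_i$ occurs only if the support is in $P_i$. Since $D^0_s\cap G_0=0$,
the three $f$'s add up to $0$. Applying $\phi$, we see that either they all
vanish, or two of them equal the same $\ell_i$. In the first case, the
elements lie in $D^0_s$. In the second, $s$ is the union of two supports in
$P_i$, hence is a simplex of $P_i$, and the elements lie in $D^i_s$.

Let $\cV_1$ be the vertex set of $Z_1$, and define
$$b(x,y)=\sum_{v\in\cV_1}\Bigl(\phi(x)+\sum_{u\in\cV}w_{uv}x_u\Bigr)y_v,
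\qquad
Q(x)=\phi(x)+\sum_{\{u,v\}\subseteq\cV}w_{uv}x_ux_v.$$
We evaluate these on the three kinds of subgroups.

On $D^0_s$, write $w_{uv}=h_u+h_v$ for a function $h:s\to\Z/2$. Then
$\phi(x)=\sum_uh_ux_u$, as one checks on generators. Because the support of
$x$ is even, we have
$$\sum_uw_{uv}x_u=\phi(x)\ \text{ for }v\in s,\qquad
\sum_{\{u,v\}}w_{uv}x_ux_v=\phi(x).$$
So both $b$ and $Q$ vanish on $D^0_s$. On $D^i_s$ with $i\geq2$, the form $b$
vanishes since $s\cap\cV_1=\emptyset$. On $D^1_s$, supports are even subsets
of $\cV_1$, so
$$b(x,y)=\sum_{u,v}w_{uv}x_uy_v=Q(x+y)+Q(x)+Q(y).$$

Put $q=Q$ on the subgroups $D^1_s$, and $q=0$ on all the other $D^i_s$. This
is consistent, because $Q$ vanishes on every $D^0_s$, and
$D^1_s\cap D^i_{s'}=0$ for $i\geq2$. The identity \eqref{eq} holds on each
$D^i_s$, and hence everywhere by the first paragraph. Finally,
$q(\ell_1)=\phi(\ell_1)=1$, and $q(\ell_i)=0$ for $i\geq2$.
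\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Take $G$, $L$, $b$ and $q$ as above. Adding further summands $\Z/2$ to $G$ and
extending $b$ by zero changes nothing, so any $n\geq4+|\cV|$ is allowed.
Suppose that \eqref{ess} collapses to $E^2$ for all $\Sigma^V\HH$. By
Lemmas~\ref{l2} and~\ref{l3}, there is a class $c\in H^2(Y)$ whose restriction
to $B\langle\ell_i\rangle$ is $q(\ell_i)$ times the generator.

Order the vertices of $Z$. The cocycle $g_u+g_v+\gamma_{uv}$ defines a
simplicial map $f:Z_0\to BG$. It takes a simplex $s$ into $BD^0_s$, so it
lands in $Y$. For $i\geq1$, the cocycle $g_u+g_v$ defines a map $Z_i\to BG$.
Adding it to the inclusion of $B\langle\ell_i\rangle$ in the simplicial
abelian group $BG$, we get a map
$$f_i:B\langle\ell_i\rangle\times Z_i\to Y,$$
which takes $B\langle\ell_i\rangle\times s$ into $BD^i_s$. On $P_i$ we have
$\gamma_{uv}=w_{uv}\ell_i$, and so $f|P_i=f_i\circ(w,\mathrm{incl})$. The star
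$Z_i$ is contractible. Hence $f|P_i$ is homotopic in $Y$ to
$$P_i\xrightarrow{\ w\ }B\langle\ell_i\rangle\subseteq Y.$$
Since $w^2\neq0$ in $H^2(\R P^2)$, it follows that
$\langle f^*c,[P_i]\rangle=q(\ell_i)$. But $[P_1]+\dots+[P_8]$ is a boundary
in $Z_0$. Therefore
$$0=\sum_{i=1}^8\langle f^*c,[P_i]\rangle=\sum_{i=1}^8q(\ell_i)=1,$$
a contradiction.
\end{proof}

\noindent
{\bf Remark:} The step which fails in the proof of Theorem~7 of \cite{hk} is
in its last paragraph. Two auxiliary spectral sequences are compared there,
one formed from the $E^1$-terms of \eqref{ess} and the other from homotopy
groups. The first collapses because the index $r$ provides it with an extra
grading. On homotopy groups, $r$ is only a filtration, so the agreement of the
second pages does not force the higher differentials of the second spectral
sequence to vanish.

\end{document}
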